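\documentclass[reprint,amsmath,amssymb,aps,pra]{revtex4-1}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\newcommand{\Tb}{\overline{T}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{Inversion of bosonic Al'tshuler-Aronov-Spivak oscillations\\ beyond perturbation theory and beyond the mean field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We analytically study a coherent beam of interacting bosons that crosses a disordered two-arm ring threaded by a gauge flux. To leading order in the coupling between ring and leads, we obtain the disorder-averaged transmission of the quantum many-body problem without expanding in the interaction. At fixed nonzero interaction strength, the Al'tshuler-Aronov-Spivak oscillations are inverted for every ratio of beam current to resonance width, and the transmission decreases strictly between the fluxes $0$ and $\pi/2$. The inversion survives inelastic scattering, and at large current the incoherent transmission displays it too. For interaction energies comparable to the resonance width, the profile tends at large current to a universal inverted shape. For arbitrary coupling to the leads, we resum the mean-field theory and show that the zero-flux transmission responds to a weak interaction $g$ as $|g|^{3/4}$. This term dominates the linear correction predicted by diagrammatic theory.
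\end{abstract}

\maketitle

\section{Introduction}

Interference between time-reversed paths is insensitive to a disorder average. It lowers the mean transmission of a disordered sample, which is known as weak localisation \cite{Bergmann,AM}. In a ring, a magnetic flux tunes the relative phase of these paths. The mean transmission then displays Al'tshuler-Aronov-Spivak (AAS) oscillations \cite{AAS,Sharvin}, with half the Aharonov-Bohm period and a minimum at zero flux.

The same interference produces coherent backscattering, which has been observed with ultracold atoms \cite{Jendr}. Such atoms interact, and this can change the sign of the effect. Mean-field studies found that a weak nonlinearity turns the backscattering peak into a dip \cite{Hartung,Wellens,Hartmann}, while many-body diagrammatics showed that inelastic collisions compete with this inversion \cite{Geiger}.

Chr\'etien \emph{et al.}\ \cite{Chretien} examined this competition in a two-arm ring. Their Gross-Pitaevskii simulations display inverted AAS oscillations, which fade in truncated Wigner simulations as the interaction strength $g$ grows at fixed mean-field energy. Their analytical theory is of first order in $g$ and loses accuracy before the inversion is reached. A later truncated Wigner study in two dimensions likewise found the inversion to be hidden by a featureless incoherent background far from the mean-field limit \cite{CS}. To our knowledge, the inversion of AAS oscillations has not been derived analytically, and its fate at strong quantum correlations is unknown.

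In this paper, we solve the many-body problem for a ring that is weakly coupled to its leads. We show that the inversion persists at arbitrarily strong interaction and extends to the incoherent current. For arbitrary coupling, including the junctions of Ref.~\cite{Chretien}, we show that the leading mean-field change of the AAS contrast is of order $|g|^{3/4}$.

Several known ideas enter our work. Averaging over isolated resonances is standard for Coulomb-blockaded quantum dots \cite{JSA,Alhassid}, and the corresponding ensemble of graph eigenstates is due to Barra and Gaspard \cite{BG}. Noninteracting tunnel-coupled rings with disorder were treated in Ref.~\cite{Shmakov}, and the blockade of a single atomic resonator in Ref.~\cite{Carusotto}. We use the Drummond-Walls solution of the driven Kerr mode \cite{DW,RC}. Finally, rings support bound states in the continuum \cite{Bulgakov}, and Gnutzmann and coworkers showed that the narrow resonances near such states amplify nonlinearities on graphs \cite{GSD,GSS,GW}.

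Section~\ref{sec:sys} defines the model, and Sec.~\ref{sec:lin} solves it without interaction. In Sec.~\ref{sec:meth} we reduce the weakly coupled many-body problem to a single integral. The results are presented in Sec.~\ref{sec:res}, and the $|g|^{3/4}$ law is derived in Sec.~\ref{sec:mf}. Two appendices supply the required estimates.

\section{Description of the system\label{sec:sys}}

We use the Bose-Hubbard model of Ref.~\cite{Chretien} with an adjustable coupling to the leads, and set $\hbar=1$. A ring of $N_R=2\ell$ sites encloses the flux $\Phi$ and has the Hamiltonian
\begin{align}
\hat H_{\mathcal R}=\sum_\alpha\Big[&(E_\delta+V_\alpha)\hat a_\alpha^\dagger\hat a_\alpha+\frac g2\hat a_\alpha^{\dagger2}\hat a_\alpha^2\nonumber\\
&-\frac{E_\delta}{2}\big(e^{i\Phi/N_R}\hat a_{\alpha+1}^\dagger\hat a_\alpha+\text{H.c.}\big)\Big].
\end{align}
Two opposite sites, labelled $1$ and $2$, are identical junctions with on-site energy $E_Y$. Each is attached to a clean, noninteracting lead with the same lattice parameters, through the hopping element $-\sqrt\epsilon E_\delta/2$.

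A coherent beam with current $j$ and energy $\mu=E_\delta(1-\cos k)$, $0<k<\pi/2$, is incident on junction $1$. Its velocity in lattice units is $v=E_\delta\sin k$. The transmission $T$ is the stationary current in lead $2$ divided by $j$.

As in Ref.~\cite{Chretien}, the arms are long and the disorder is weak and smooth. We thus neglect reflections inside the arms, as well as relative corrections of order $1/\ell$ and $V_\alpha/\mu$. The upper and lower arms are then described by independent, uniformly distributed phases $\Phi_u$ and $\Phi_d$, with $\partial\Phi_{u,d}/\partial\mu=\ell/v$. An overbar denotes the average over these phases. We define the contrast
\begin{equation}
\mathcal C=\Tb(0)-\Tb(\pi/2),
\end{equation}
which is negative for ordinary oscillations and positive for inverted ones.

\section{Theory of the noninteracting ring\label{sec:lin}}

\subsection{Scattering states}

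We write the arm phases and the flux as $\phi_u,\phi_d,\varphi$, since the interaction will later shift them. Each lead gives its junction the self-energy $-\epsilon E_\delta e^{ik}/2$. Expressing the wave in each arm by its end values $\psi_1$ and $\psi_2$, we obtain for unit incident amplitude
\begin{equation}
\begin{pmatrix}z+c&-\beta^*\\-\beta&z+c\end{pmatrix}
\begin{pmatrix}\psi_1\\\psi_2\end{pmatrix}
=\begin{pmatrix}-2i\sqrt\epsilon\\0\end{pmatrix},
\label{eq:junction}
\end{equation}
with $c=\cot\phi_u+\cot\phi_d$ and
\begin{align}
\beta&=e^{i\varphi/2}/\sin\phi_u+e^{-i\varphi/2}/\sin\phi_d,\\
z&=\frac{2(E_Y/E_\delta-1)-\epsilon e^{ik}}{\sin k}\equiv\lambda-i\epsilon .
\end{align}
The ring simulated in Ref.~\cite{Chretien} has $z=-4/3-i$. The open junction with reflection amplitude $-1/3$, also discussed there, has $z=-i$.

The determinant of Eq.~\eqref{eq:junction}, multiplied by $\sin\phi_u\sin\phi_d$, is
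\begin{align}
D={}&z^2\sin\phi_u\sin\phi_d+2z\sin(\phi_u+\phi_d)\nonumber\\
&+2\cos(\phi_u+\phi_d)-2\cos\varphi .
\label{eq:D}
\end{align}
The transmission $\epsilon|\psi_2|^2$ then reads
\begin{equation}
T=\frac{4\epsilon^2}{|D|^2}\big|e^{i\varphi/2}\sin\phi_d+e^{-i\varphi/2}\sin\phi_u\big|^2,
\label{eq:T}
\end{equation}
and the right- and left-moving amplitudes in the upper arm are
\begin{equation}
a_u^\pm=\mp\frac{\sqrt\epsilon}{D}\big[e^{-i\varphi}-e^{\mp i\phi_u}(e^{\mp i\phi_d}+z\sin\phi_d)\big].
\label{eq:amp}
\end{equation}
Those in the lower arm follow from $u\leftrightarrow d$ and $\varphi\to-\varphi$. For $i=u,d$ we set $n_i=|a_i^+|^2+|a_i^-|^2$ and $J_i=|a_i^+|^2-|a_i^-|^2$.

\subsection{Resonances at weak coupling}

We now let $\epsilon\to0$ at fixed $\lambda=2\tan\vartheta\neq0$. Each junction becomes a barrier in a closed ring, with reflection probability $R=\sin^2\vartheta\in(0,1)$ and transparency $\tau=1-R$. In terms of
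\begin{equation*}
\sigma=\Phi_u+\Phi_d-2\vartheta,\qquad\chi=\Phi_u-\Phi_d+\pi,
\end{equation*}
the condition $D=0$ for a level to lie at $\mu$ becomes
\begin{equation}
\cos\sigma=\tau\cos\Phi+R\cos\chi .
\label{eq:secular}
\end{equation}
It has two roots $\pm\sigma$, which satisfy
\begin{equation}
\sin^2\sigma=R\sin^2\chi+\tau\sin^2\Phi+R\tau(\cos\Phi-\cos\chi)^2 .
\label{eq:sphere}
\end{equation}

The properties of the normalised eigenmode $u_\alpha$ follow from the Hellmann-Feynman theorem. Equation~\eqref{eq:junction} at $\epsilon=0$ implies $|u_1|=|u_2|$. Differentiating Eq.~\eqref{eq:secular} with respect to $E_Y$, with $\partial\vartheta/\partial E_Y=\tau/v$, gives $|u_1|^2=\tau w/N_R$, where
\begin{equation}
w=1\pm\xi,\qquad
\xi^2=\frac{R\tau(\cos\Phi-\cos\chi)^2}{1-(\tau\cos\Phi+R\cos\chi)^2}.
\label{eq:w}
\end{equation}
The two signs belong to the two roots, and $\xi^2\le1$ by Eq.~\eqref{eq:sphere}.

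Let $a_i^\pm/\sqrt{N_R}$ be the travelling amplitudes of the mode. Varying the potential of one arm gives $n_{u,d}=1\mp\partial_\chi\sigma$, and varying the flux gives $|J_i|=|\partial_\Phi\sigma|$. The mean of $N_R^2|u_\alpha|^4$ along arm $i$ is $(3n_i^2-J_i^2)/2$. Hence
\begin{equation}
P\equiv N_R\sum_\alpha|u_\alpha|^4=\frac32+\frac{3R^2\sin^2\chi-\tau^2\sin^2\Phi}{2\sin^2\sigma},
\label{eq:P}
\end{equation}
which lies in $[1,3]$. The escape rate into each lead and the interaction energy of two atoms in the mode are
\begin{equation}
\kappa=\gamma w,\qquad U=gP/N_R,
\end{equation}
with $\gamma=\epsilon\tau v/N_R$. We denote by $\langle\cdot\rangle$ the average over uniform $\chi$ and over the two signs in Eq.~\eqref{eq:w}. In particular, $\langle w\rangle=1$ at every flux.

\section{Analytical method\label{sec:meth}}

\subsection{Reduction to a single mode}

We take $\epsilon\to0$ for a ring of fixed size, keeping $j/\gamma$ fixed. The interaction strength is either fixed as well, or scaled in proportion to $\epsilon$. This is the standard weak-coupling limit of an open quantum system, in which the Born-Markov and secular approximations give the leading order in $\epsilon$ \cite{GC,BP}. The leads then damp the junction sites and drive site $1$. Starting from an empty ring, the drive only populates states that are degenerate with the vacuum, within $O(\epsilon)$, in the frame rotating at $\mu$.

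With a probability of order $\epsilon$, one level lies at a detuning $\Delta=\mu-E=O(\epsilon)$. Its annihilation operator $\hat a$ enters the master equation
\begin{align}
\dot{\hat\rho}&=-i[\hat h,\hat\rho]+\kappa\big(2\hat a\hat\rho\hat a^\dagger-\{\hat a^\dagger\hat a,\hat\rho\}\big),\label{eq:master}\\
\hat h&=-\Delta\hat a^\dagger\hat a+\frac U2\hat a^{\dagger2}\hat a^2+\sqrt{\kappa j}\,(\hat a+\hat a^\dagger).\nonumber
\end{align}
For $g\propto\epsilon$, all occupation numbers of this mode take part. For fixed $g\ne0$, the exact two-atom levels of $\hat H_{\mathcal R}$ are detuned from $2\mu$ by an amount independent of $\epsilon$. Equation~\eqref{eq:master} is then restricted to the occupations $0$ and $1$, however large $g$ is. In both cases $T=\kappa n/j$, where $n$ is the stationary occupation.

The omitted processes contribute $o(\epsilon)$ to $\Tb$, provided that the disordered spectrum has no systematic degeneracies, as we assume. Nonresonant modes have $T=O(\epsilon^2)$. Many-atom resonances without a resonant first step have drive matrix elements of order $\epsilon^2$ or smaller, against widths of order $\epsilon$, and remain almost empty. A second resonant mode, or a resonant collision into other modes, requires a further coincidence of levels. The joint probability is $o(\epsilon)$, while $T\le1$.

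The phases $\sigma$ and $\chi$ are uniformly distributed, and $\dd\Delta=(v/N_R)\,\dd\sigma$. Summing over the two roots of Eq.~\eqref{eq:secular}, we find to leading order
\begin{equation}
\Tb(\Phi)=\frac{\epsilon\tau}{\pi\gamma}\langle A\rangle,\qquad
A=\frac\kappa j\int_{-\infty}^{\infty}n\,\dd\Delta .
\label{eq:main}
\end{equation}
Without interaction $n=\kappa j/(\Delta^2+\kappa^2)$, so that $A=\pi\kappa$ and $\Tb=\epsilon\tau$. Any flux dependence at order $\epsilon$ is therefore caused by the interaction, and it dominates the noninteracting AAS oscillations.

\subsection{Exact stationary state}

The stationary state of Eq.~\eqref{eq:master} was found by Drummond and Walls \cite{DW,RC}. Their ratio of hypergeometric functions for the occupation can be written as
\begin{gather}
n=\frac1{2Z}\sum_{m\ge0}m\,p_m,\qquad Z=\sum_{m\ge0}p_m,\nonumber\\
p_m=\frac{(2\kappa j)^m}{m!}\prod_{l=0}^{m-1}\frac1{(\Delta-lU/2)^2+\kappa^2}.
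\label{eq:DW}
\end{gather}
For fixed $g$ only $p_0$ and $p_1$ remain, which gives the stationary state of a driven two-level system,
\begin{equation}
n=\frac{\kappa j}{\Delta^2+\kappa^2+2\kappa j},\qquad
|\mathrm{Tr}\,\hat\rho\hat a|^2=n-2n^2 .
\label{eq:TLS}
\end{equation}
Equations~\eqref{eq:w}--\eqref{eq:TLS} determine the averaged transmission to all orders in the interaction and in $j/\gamma$, with inelastic scattering included.

\section{Results\label{sec:res}}

\subsection{Inversion at fixed interaction strength\label{sec:block}}

We first keep $g\ne0$ fixed. Integrating Eq.~\eqref{eq:TLS} over $\Delta$ yields
\begin{equation}
\Tb(\Phi)=\epsilon\tau\Big\langle\frac{w^{3/2}}{\sqrt{w+s}}\Big\rangle,\qquad s=\frac{2j}\gamma .
\label{eq:block}
\end{equation}
\emph{For every $s>0$ and every $0<R<1$, this is a strictly increasing function of $|\cos\Phi|$.} The oscillations thus have period $\pi$, with maxima at $\Phi=0,\pi$ and minima at $\Phi=\pi/2,3\pi/2$.

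To prove this, we set $f(w)=w^{3/2}(w+s)^{-1/2}$ and compute
\begin{equation}
f''(w)=\tfrac34s^2w^{-1/2}(w+s)^{-5/2}.
\end{equation}
The derivatives of both factors alternate in sign, so $f^{(2m)}>0$ for all $m\ge1$. Consequently,
\begin{equation}
\frac{f(1+\xi)+f(1-\xi)}2=\sum_{m\ge0}\frac{f^{(2m)}(1)}{(2m)!}\,\xi^{2m}
\label{eq:even}
\end{equation}
is a convex, strictly increasing function of $\xi^2\in[0,1)$.

Now fix $\chi$ with $\sin\chi\ne0$ and regard Eq.~\eqref{eq:w} as a function of $\cos\Phi$. It has the form $x^2/y$, with $x$ affine and $y$ positive and concave. Since $x^2/y$ is jointly convex and decreases with $y$, both $\xi^2$ and the expression \eqref{eq:even} are convex in $\cos\Phi$. The latter is strictly convex, because it is analytic, not constant, and has an interior minimum at $\cos\Phi=\cos\chi$. Its average over $\chi$ is therefore strictly convex. The substitution $\chi\to\chi+\pi$ shows that this average is also even in $\cos\Phi$, which proves the statement.

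The mechanism is visible in Eq.~\eqref{eq:block}. Time-reversal symmetry allows standing waves, whose intensity at the junctions fluctuates more strongly than that of running waves. The area of a linear resonance is proportional to its width, so these fluctuations average out. The area of a saturated resonance is convex in its width, so they raise the transmission.

The incoherent transmission is obtained from the term $2n^2$ in Eq.~\eqref{eq:TLS},
\begin{equation}
\Tb^{\,\mathrm{incoh}}(\Phi)=\frac{\epsilon\tau s}{2}\Big\langle\Big(\frac w{w+s}\Big)^{3/2}\Big\rangle .
\end{equation}
For $s\to\infty$ we obtain
\begin{equation}
\Tb^{\,\mathrm{incoh}}\simeq\frac{\Tb}2\simeq\frac{\epsilon\tau}{2\sqrt s}\,\langle w^{3/2}\rangle .
\end{equation}
The above proof also applies to $f=w^{3/2}$. Half of the transmitted current is then incoherent, and this half oscillates with the same sign and visibility as the coherent one. The effect is sizeable: for $R\to0$, taken after $\epsilon\to0$, we have $\xi^2=\sin^2(\chi/2)$ at $\Phi=0$ and $\xi=0$ at $\Phi=\pi/2$, so that $\Tb(0)/\Tb(\pi/2)\to8\sqrt2/(3\pi)\approx1.20$.

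\subsection{From ordinary to inverted oscillations\label{sec:cross}}

We next consider a finite, nonzero value of $\tilde g=g/(N_R\gamma)$, for which the ring can hold many atoms. Appendix~\ref{app:area} shows that at small current
\begin{equation}
\frac{\Tb(\Phi)}{\epsilon\tau}=1-\frac j\gamma\Big\langle\frac{\tilde g^2P^2}{\tilde g^2P^2+16w^2}\Big\rangle+o(j/\gamma).
\label{eq:smallj}
\end{equation}
At $\Phi=\pi/2$ we have $\xi^2\le1/2$, and the average in Eq.~\eqref{eq:smallj} is $O(\tilde g^2)$. At $\Phi=0$ one of the widths vanishes quadratically at $\chi=\pi$. A fraction of order $|\tilde g|^{1/2}$ of the resonances then has $w<|\tilde g|$, and the average is at least of that order. For weak interaction and small current, we thus find the ordinary sign, $\mathcal C<0$.

At large current, the same appendix gives
\begin{gather}
\frac{\Tb(\Phi)}{\epsilon\tau}\simeq\frac{C_*}{\pi}\Big(\frac{\gamma}{|\tilde g|j}\Big)^{1/3}Y(\Phi),\nonumber\\
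Y(\Phi)=\langle w^{5/3}P^{-1/3}\rangle,
\label{eq:largej}
\end{gather}
with the positive constant $C_*$ of Eq.~\eqref{eq:Cstar}. The shape $Y$ depends neither on the strength nor on the sign of the interaction. We prove in Appendix~\ref{app:ineq} that
\begin{equation}
Y(0)>Y(\pi/2)\qquad\text{for all }0<R<1 .
\label{eq:ineq}
\end{equation}
\emph{Every nonzero interaction therefore inverts the contrast at sufficiently large $j/\gamma$.} For small $|\tilde g|$, the contrast changes sign as the current is raised.

The Gross-Pitaevskii approximation replaces Eq.~\eqref{eq:DW} by $n[(\Delta-Un)^2+\kappa^2]=\kappa j$. Below the threshold of bistability this is a sheared Lorentzian, whose area is still $A=\pi\kappa$. No finite order of mean-field perturbation theory can hence produce the oscillations of order $\epsilon$ found here.

\subsection{Weak interaction at arbitrary coupling}

We finally let $\epsilon>0$ be arbitrary and consider the mean-field limit, which is governed by $G=g\ell j/v^2$. If several stationary states exist, we select one with the fewest atoms in the ring. For an isolated Kerr resonance, this is the state reached by slowly switching on the beam.

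Let $\delta\Tb$ be the change of $\Tb$ caused by the interaction, and let $q=\lambda/\epsilon$. We show in Sec.~\ref{sec:mf} that $\delta\Tb(\Phi)=O(G)$ unless $\Phi$ is a multiple of $\pi$, whereas for $G\to0$
\begin{align}
\delta\Tb(0)={}&\frac{(12|G|)^{3/4}}{8\pi^2\sqrt\epsilon}\,
\frac{(1-q^2)K_1-2qK_2\sgn G}{1+q^2}\nonumber\\
&+o(|G|^{3/4}).
\label{eq:onset}
\end{align}
The numbers $K_1$ and $K_2$ are given by Eq.~\eqref{eq:K} and satisfy $0<K_1<K_2$.

For the ring of Ref.~\cite{Chretien}, $q=-4/3$ and the second fraction equals $(24K_2\sgn G-7K_1)/25$. Repulsion thus fills the AAS minimum as $g^{3/4}$, and attraction deepens it. The linear behaviour reported there at $\Phi=\pi/2$ is compatible with our result, but it is a subleading part of the change in contrast. For the open junction, $q=0$, the first-order correction was found to vanish \cite{Chretien}. Equation~\eqref{eq:onset} shows that the minimum is nevertheless filled as $|g|^{3/4}$, for either sign of $g$.

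\section{Resummed mean-field theory\label{sec:mf}}

\subsection{Self-consistent phases}

We drop the terms of $|\psi_\alpha|^2\psi_\alpha$ that oscillate as $e^{\pm3ik\alpha}$ along an arm, as is done in the diagrammatic theory of Ref.~\cite{Chretien} (see also Ref.~\cite{GW}). The remaining terms conserve $|a_i^\pm|$ and add the phase $-G(|a_i^\pm|^2+2|a_i^\mp|^2)$ to each traversal. Splitting this phase into parts that are even and odd in the direction of motion, we see that the stationary states are the linear states \eqref{eq:amp} evaluated at
\begin{equation}
\phi_i=\Phi_i-\tfrac32Gn_i,\qquad\varphi=\Phi+\tfrac12G(J_u-J_d).
\label{eq:self}
\end{equation}
These three equations contain all orders in $G$.

The matrix in Eq.~\eqref{eq:junction} is invertible, since $\mathrm{Im}\,z\ne0$. A zero of $D$ thus requires $\sin\phi_u\sin\phi_d=0$, and Eq.~\eqref{eq:D} then forces $\phi_u,\phi_d\in\pi\mathbb Z$ and $\cos\varphi=\cos(\phi_u+\phi_d)$. These are the bound states in the continuum. They are all equivalent, because adding $\pi$ to $\varphi$ and to one arm phase leaves $T$, $n_i$ and $J_i$ unchanged. Near the origin we write $\phi_{u,d}=X/4\pm\eta$ and $r=|X|+\eta^2+\varphi^2$, which gives
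\begin{equation}
D/z=X-z\eta^2+\varphi^2/z+O(r^2).
\label{eq:local}
\end{equation}
The leading terms have the imaginary part $\epsilon(\eta^2+\varphi^2/|z|^2)$, so $|D|$ is bounded above and below by multiples of $r$. The numerators in Eq.~\eqref{eq:amp} are $O(r^{1/2})$. With $C$ denoting constants that depend only on $z$, we therefore have for all phases
\begin{equation}
|J_i|\le n_i\le C/|D|,\qquad|\nabla T|\le C/|D| .
\label{eq:bounds}
\end{equation}
The second bound follows by differentiating Eq.~\eqref{eq:T} and using $T\le1$.

Let $D_0$ be the value of $D$ at the bare phases. On a ball around them whose radius is a small multiple of $|D_0|$, we have $|D|\ge|D_0|/2$. If $|D_0|^2/|G|$ is large enough, the right-hand side of Eq.~\eqref{eq:self} maps this ball into itself. Brouwer's theorem then provides a solution with $n_u+n_d\le C/|D_0|$. The least populated solution obeys the same bound, so its phases are shifted by at most $C|G|/|D_0|$. Together with $0\le T\le1$, Eq.~\eqref{eq:bounds} yields
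\begin{equation}
|\delta T|\le C\min\{1,|G|/|D_0|^2\}.
\label{eq:dom}
\end{equation}
For $\Phi\notin\pi\mathbb Z$, $D_0$ has no zeros and $\delta\Tb=O(G)$.

\subsection{Contribution of the narrow resonances}

At $\Phi=0$ there are two zeros, $(\Phi_u,\Phi_d)=(0,0)$ and $(\pi,\pi)$. Around each of them we scale the bare variables as $\eta_0=|G|^{1/4}\tilde\eta$ and $X_0=|G|^{1/2}\tilde X$. The measure acquires the factor $|G|^{3/4}$. The bound \eqref{eq:dom} becomes $C\min\{1,(|\tilde X|+\tilde\eta^2)^{-2}\}$, which is integrable over the plane. We may thus take $G\to0$ under the integral.

At fixed $\tilde\eta\neq0$, a solution with $n_i=O(|G|^{-1/2})$ shifts all phases by $O(|G|^{1/2})$. This is negligible for $\eta$ and $\varphi$, but not for $X$. With $x=(X/\eta^2-\lambda)/\epsilon$ and $L(x)=1/(1+x^2)$, Eqs.~\eqref{eq:T}, \eqref{eq:amp} and \eqref{eq:local} give to leading order
\begin{equation}
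n_i=\frac{2L}{\epsilon\eta^2},\qquad
T=\frac{1+(q^2-1)L+2qxL}{1+q^2}.
\label{eq:Fano}
\end{equation}
Equation~\eqref{eq:self} implies $X_0=X+3G(n_u+n_d)$, or
\begin{equation}
x_0=x+bL(x),\qquad b=\frac{12G}{\epsilon^2\eta_0^4}.
\label{eq:cubic}
\end{equation}
For almost all $(x_0,b)$ the real roots of this cubic are simple. By the implicit function theorem, applied to $|G|^{1/2}n_i$ and $|G|^{1/2}J_i$, each of them continues to a solution of Eq.~\eqref{eq:self}. Conversely, solutions with bounded $|G|^{1/2}n_i$ can only accumulate at such roots. The selected state therefore tends to the root with the smallest $L$.

For $b>0$, and with $x$ denoting this root, we define
\begin{align}
I_1(b)&=\int[L(x_0)-L(x)]\,\dd x_0,\\
I_2(b)&=\int[x_0L(x_0)-xL(x)]\,\dd x_0 .
\end{align}
For $b\le b_c=8/(3\sqrt3)$ the root is unique, and changing variables to $x$ gives $I_1=0$ and $I_2=\pi b/4$. For $b>b_c$ the selected root jumps at the fold $x=p>1/\sqrt3$, where $b=(1+p^2)^2/(2p)$. It skips the interval $\mathcal I=\big((1-p^2)/(2p),\,p\big)$, so that
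\begin{align}
I_1&=\int_{\mathcal I}L\,(1+bL')\,\dd x,\\
I_2&=\frac12\ln\frac{4p^2}{1+p^2}+2b\int_{\mathbb R\setminus\mathcal I}x^2L^3\,\dd x .
\end{align}
Here $I_2>0$. Moreover $0<I_1<\pi$, since $I_1$ is the area of the overhanging part of a sheared Lorentzian of total area $\pi$. The case $G<0$ follows from $(x,x_0)\to(-x,-x_0)$, which reverses the sign of $I_2$.

The disorder measure is $\dd\Phi_u\dd\Phi_d/(4\pi^2)=\epsilon\eta_0^2\,\dd\eta_0\,\dd x_0/(8\pi^2)$. We integrate the change of $T$ in Eq.~\eqref{eq:Fano} over $x_0$, substitute $|b|$ for $\eta_0$, and add the two signs of $\eta_0$ and the two zeros. This gives Eq.~\eqref{eq:onset} with
\begin{equation}
K_m=\int_0^\infty b^{-7/4}I_m(b)\,\dd b .
\label{eq:K}
\end{equation}
The above properties imply
\begin{equation}
0<K_1<\tfrac43\pi b_c^{-3/4}<\pi b_c^{1/4}<K_2,
\end{equation}
and $K_2$ is finite by the bound \eqref{eq:dom}.

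\section{Conclusions}

We have derived the inversion of AAS oscillations in a quantum many-body setting. In a weakly coupled ring it results from the saturation of resonances with fluctuating widths. It holds at any fixed nonzero interaction strength, and at large current the incoherent transmission is inverted as well. A loss of matter-wave coherence therefore need not erase the effect.

This does not contradict the simulations of Ref.~\cite{Chretien}, which concern $\epsilon=1$ and raise $g$ at fixed $gj$. Along such a path $j$ tends to zero, and the contrast in Eq.~\eqref{eq:block} vanishes too. At fixed current, however, it tends to a nonzero value.

Our many-body results are the leading terms in the coupling to the leads, and they rely on the two junctions being identical. The many-body problem at $\epsilon=1$ remains open. The $|g|^{3/4}$ law holds at any coupling, but it refers to the least populated stationary mean-field state, whose dynamical stability we have not examined. Residual reflections inside the arms may cut it off at the smallest $g$.

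An experiment would require resonance widths that are small compared with the interaction energy of two atoms in the ring. This favours small, tightly confined rings with a large scattering length. Rings of coupled nonlinear microwave resonators realise the same Hamiltonian and offer an alternative.

\appendix

\section{Asymptotics of the resonance area\label{app:area}}

In this appendix $C$ denotes absolute constants. We set $h=|U|/2$, $x=\Delta\sgn(U)/h$, $y=\kappa/h$ and $N^3=2\kappa j/h^2$. Equation~\eqref{eq:DW} becomes
\begin{gather}
p_m=\frac{N^{3m}}{m!}\prod_{l<m}\frac1{(x-l)^2+y^2},\nonumber\\
A=\frac{\kappa h}{6j}\,N\partial_NM,\qquad M=\int\ln Z\,\dd x .
\label{eq:M}
\end{gather}
At fixed $y$, the function $M$ is nonnegative, increasing and convex in $\ln N$.

\emph{A uniform bound.} Let $d$ be the distance from $x$ to the nearest integer. When the numbers $|x-l|$ are put in increasing order, they are at least $d,\frac12,\frac22,\frac32,\dots$ Hence
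\begin{equation}
p_{m+1}\le\frac{N^3}{d^2+y^2}\frac{(4N^3)^m}{(m!)^3},\qquad
Z\le1+\frac{N^3e^{5N}}{d^2}.
\label{eq:pm}
\end{equation}
For $m\ge10N$, the inequality $m!\ge(m/e)^m$ gives $(4N^3)^m/(m!)^3\le e^{-2m}$. For $m-1\le|x|/2$, we have $p_m\le(4N^3/x^2)^m/m!$. If $|x|\ge20\max(N,1)$, these two estimates cover all terms, and
\begin{equation}
\ln Z\le\frac{4N^3}{x^2}+\ln\Big(1+\frac{2N^3e^{-|x|}}{d^2}\Big).
\label{eq:tail}
\end{equation}
The integral of $\ln(1+B/d^2)$ over a unit interval is at most $\min\{2\pi\sqrt B,\,2+\ln(1+4B)\}$. Using Eq.~\eqref{eq:tail} in its range and Eq.~\eqref{eq:pm} elsewhere, we obtain $M\le C(N^{3/2}+N^2)$ for all $y$. Convexity gives $N\partial_NM\le M(eN)$, so that
\begin{equation}
A\le C\frac\kappa j\big[(\kappa j)^{1/2}+(\kappa j)^{2/3}|U|^{-1/3}\big].
\label{eq:Abound}
\end{equation}

\emph{Small current.} We have $2n=p_1+2p_2-p_1^2+O(j^3)$. Integrating these products of Lorentzians yields
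\begin{equation}
A=\pi\kappa-\pi j\frac{U^2}{U^2+16\kappa^2}+O(j^2).
\end{equation}
To average this expansion, we need $|A-\pi\kappa|/j$ to stay bounded as $\kappa\to0$. For $\kappa<j$ this follows from Eq.~\eqref{eq:Abound}. For $\kappa\ge j$ it follows from $e^{-2j/\kappa}\le2n/p_1\le e^{2j/\kappa}$, which holds because $(m+1)p_{m+1}/p_m\le2j/\kappa$. Dominated convergence then gives Eq.~\eqref{eq:smallj}.

\emph{Large current.} Fix $y>0$ and $B\ge20$, and let $|x|\le BN$. By Eq.~\eqref{eq:pm}, the terms with $m>10N+1$ have an exponentially small sum. For the others, comparing sums with integrals gives $\ln p_m=NS(m/N,x/N)+O(\ln N)$ uniformly, where
\begin{equation}
S(\nu,\zeta)=-\int_0^\nu\ln[\nu'(\zeta-\nu')^2]\,\dd\nu' .
\end{equation}
This function is positive for small $\nu$ and negative for $\nu\ge10$. Thus $\ln Z=NS_*(x/N)+O(\ln N)$, with $S_*=\max_\nu S>0$. (The jump of the maximiser is the known first-order transition of the Kerr mode \cite{Casteels}.)

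By Eq.~\eqref{eq:tail}, the region $|x|>BN$ contributes at most $8N^2/B+o(1)$ to $M$. Letting $N\to\infty$ and then $B\to\infty$, we find $M/N^2\to\int S_*\,\dd\zeta<\infty$. Convexity in $\ln N$ allows us to differentiate this relation, and Eq.~\eqref{eq:M} gives
\begin{equation}
A\simeq C_*\frac{\kappa^{5/3}}{(|U|j)^{1/3}},\qquad C_*=\frac23\int S_*(\zeta)\,\dd\zeta .
\label{eq:Cstar}
\end{equation}
Equation~\eqref{eq:Abound} bounds $j^{1/3}A$ uniformly over the resonances. The limit may therefore be averaged, which proves Eq.~\eqref{eq:largej}.

\section{Sign of the contrast at large current\label{app:ineq}}

We prove Eq.~\eqref{eq:ineq}. Let $t=\sqrt{1-R}$, $\omega=\sqrt{1+R}$ and $a=R/(1+R)<1/2$. We write $\langle\cdot\rangle_t$ for the average over $u=\sin^2\theta$, where $\theta\in(0,\pi/2)$ has the density
\begin{equation}
\frac2\pi\,\frac t{t^2\cos^2\theta+\sin^2\theta}.
\label{eq:density}
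\end{equation}
The first two moments of $u$ are
\begin{equation}
m_1=\frac t{1+t},\qquad m_2=\frac{m_1(1+m_1)}2\le\frac34m_1 .
\end{equation}
We denote by $m_1'$ and $m_2'$ the moments with $t$ replaced by $\omega t<1$.

At $\Phi=0$ we substitute $\tan\theta=t|\tan(\chi/2)|$ in Eqs.~\eqref{eq:w} and \eqref{eq:P}, and find
\begin{equation*}
\xi^2=u,\qquad P=\tfrac32(1+R)(1-au).
\end{equation*}
At $\Phi=\pi/2$ we substitute $\tan\theta=\omega t|\cot\chi|$, and find
\begin{equation*}
\xi^2=au,\qquad P=1+R+R^2-(2R+R^2)au,
\end{equation*}
so that $P\ge(1+R+R^2)(1-au)$.

The average of $w^{5/3}$ over both signs is $E(\xi^2)$, where
\begin{equation*}
E(u)=\sum_{m\ge0}\binom{5/3}{2m}u^m=1+\frac59u+\frac5{243}u^2+\dots
\end{equation*}
has positive coefficients. With
\begin{equation*}
H(u)=\frac{E(u)}{(1-u)^{1/3}},\qquad Q^3=\frac{3(1+R)}{2(1+R+R^2)},
\end{equation*}
it suffices to show that
\begin{equation}
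\Lambda\equiv\big\langle E(u)(1-au)^{-1/3}\big\rangle_t-Q\,\langle H(au)\rangle_{\omega t}>0 .
\label{eq:Lambda}
\end{equation}

Truncating the power series bounds the first average from below by
\begin{equation}
1+\Big(\frac59+\frac a3\Big)m_1+\Big(\frac5{243}+\frac{5a}{27}+\frac{2a^2}9\Big)m_2 .
\label{eq:lower}
\end{equation}
For the second average, $E(1)=2^{2/3}$ gives
\begin{equation*}
E(\tfrac12)\le\tfrac{23}{18}+\tfrac14\big(2^{2/3}-\tfrac{14}9\big)<1.286,
\end{equation*}
and hence $H(\frac12)<1.621$. Since $H$ has positive coefficients, $H(u)\le1+\frac89u+0.71u^2$ for $u\le\frac12$. Therefore
\begin{equation}
\langle H(au)\rangle_{\omega t}\le1+\tfrac89am_1'+0.71a^2m_2' .
\label{eq:upper}
\end{equation}
We also have $Q^3\le2/(1+R)$, which is equivalent to $(1-R)^2\ge0$ and implies $Q\omega\le\sqrt2$. We now compare Eqs.~\eqref{eq:lower} and \eqref{eq:upper} order by order.

(i) We have $Q^3-1=t^2(1+2R)/[2(1+R+R^2)]\le t^2/\sqrt3$. Hence $Q-1\le t^2/(3\sqrt3)$, and the constant terms contribute at least $-0.193\,t(1+t)$ to $\Lambda/m_1$.

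(ii) From $\omega-1\ge(\sqrt2-1)R$ and $\omega t<1$ we obtain
\begin{equation*}
\frac{Qm_1'}{m_1}=Q\omega\Big[1-\frac{(\omega-1)t}{1+\omega t}\Big]\le\sqrt2\Big[1-\frac{\sqrt2-1}2Rt\Big].
\end{equation*}
The linear terms thus contribute at least $0.555-0.924\,a+0.26\,aRt$.

(iii) The density \eqref{eq:density} grows at most by the factor $\omega$ under $t\to\omega t$, so $Qm_2'\le\sqrt2\,m_2$. Since $a<1/2$, the coefficient of $m_2$ in Eq.~\eqref{eq:lower} exceeds $0.674\,a^2$, while $0.71\sqrt2<1.005$. With $m_2\le3m_1/4$ and $a^2\le R/4$, the quadratic terms contribute at least $-0.063\,R$.

Adding these contributions and multiplying by $1+R=2-t^2$, we arrive at
\begin{gather*}
(1+R)\frac\Lambda{m_1}\ge0.060-0.126\,t+t^2[0.172+W(t)],\\
W(t)=0.260\,t^3+0.130\,t^2-0.327\,t .
\end{gather*}
The function $W$ is convex on $[0,1]$, with $W(\frac12)=-0.0985$ and $W'(\frac12)=-0.002$, so $W>-0.1$ there. The right-hand side therefore exceeds $0.060-0.126\,t+0.072\,t^2$, whose discriminant is negative. Hence $\Lambda>0$, which proves Eq.~\eqref{eq:ineq}.

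\end{document}
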